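\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf A short proof that almost positive links have negative signature}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\bf Abstract.}\\
{\it Przytycki and Taniyama proved that a nontrivial link with a diagram having at most one negative crossing has negative signature. We derive this from the Gordon-Litherland formula by counting the edges of a Tait graph. The argument gives a bound for any number of negative crossings, which also contains their inequalities for 2-almost positive links and 3-almost positive knots. Carrying the count one step further, we determine the 2-almost positive links of signature zero. The answer includes a family of pretzel links missing from the earlier list.}
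\end{quotation}

\section{Introduction}

The signature of a nontrivial positive link is negative. This is due to L.~Rudolph for closed positive braids \cite{R}, to T.~Cochran and R.~Gompf for knots \cite{Co-G}, and to J.~H.~Przytycki for links \cite{P}; see also \cite{Tr}. Przytycki and K.~Taniyama showed that one negative crossing may be allowed \cite{P-T}. They change positive crossings until a trefoil knot or a Hopf link appears, and a chain of lemmas on tangle projections shows that this can be done. A.~Stoimenow obtained the result for knots from the classification of positive knots with $|\sigma|=2$ \cite{St}. T.~Ito and Stoimenow extended it to weakly successively almost positive links \cite{I-S}.

Our method is closest to that of S.~Baader, P.~Dehornoy and L.~Liechti \cite{B-D-L}, who apply the Gordon-Litherland formula \cite{G-L} to both checkerboard surfaces and add the results. That idea is theirs. It is also used in \cite{I,Gr-L}, and a similar comparison of two surfaces underlies \cite{Gr}. For an almost positive diagram, however, the resulting estimate in \cite{I} forces $\sigma<0$ only when the canonical Seifert surface has first Betti number greater than $10$. Our observation is that in a counterexample one of the two Goeritz forms would be semidefinite, and that this determines the diagram. The proof needs no crossing changes, no tangles and no previous result on positive links.

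We fix some conventions. Links are oriented, diagrams lie on ${\mathbb S}^2$, and the right-handed trefoil knot has signature $-2$. The number of negative crossings of a diagram $D$ is $c_-(D)$, and $\sigma(D)$ is the signature of the link it represents. A link is {\it $m$-almost positive} if it has a diagram with $c_-\leq m$, and {\it almost positive} if this holds with $m=1$. The words ``plus trivial components'' allow split unknots to be added. As in \cite{P-T}, a diagram is {\it R2-reduced} if it has no nugatory crossing and no 2-gon removable by a second Reidemeister move.

Section 2 sets up the formula we use. In Section 3 we prove the theorem of Przytycki and Taniyama \cite[Corollary 1.7]{P-T}:

\begin{Theorem}\label{main}
If $L$ is a nontrivial almost positive link, then $\sigma(L)<0$.
\end{Theorem}

It is a consequence of the following statement, in which $c_-(D)$ is arbitrary.

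\begin{Theorem}\label{bound}
Let $D$ be a connected R2-reduced diagram with at least one crossing. Then either
\begin{enumerate}
\item[(1)] $\sigma(D)\leq c_-(D)-2$, or
\item[(2)] $\sigma(D)=c_-(D)-1$, and $D$ is the standard $n$-crossing diagram of a $(2,n)$-torus link, $n\geq2$, with positive crossings and anti-parallel strands, or with negative crossings and parallel strands.
\end{enumerate}
\end{Theorem}

Section 4, which is not needed for Theorem \ref{main}, treats two negative crossings. For even $k,n>0$, let $L(-2,k,n)$ be the three-component pretzel link whose columns have anti-parallel strands and contain $2$ negative, $k$ positive and $n$ positive crossings.

\begin{Theorem}\label{two}
Let $L$ be a nontrivial 2-almost positive link. Then $\sigma(L)\geq0$ if and only if $L$ is one of the following (plus trivial components), where $n>0$ is even:
\begin{enumerate}
\item[(1)] the left-handed Hopf link;
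\item[(2)] the twist knot with a negative clasp and $n$ positive crossings;
\item[(3)] a disjoint or connected sum of the left-handed Hopf link and the positive anti-parallel $(2,n)$-torus link;
\item[(4)] the pretzel link $L(-2,2,n)$.
\end{enumerate}
The signature is $1$ in case (1) and $0$ in the other cases.
\end{Theorem}

This corrects Corollary 1.10 in the arXiv version of \cite{P-T}, which omits family (4); see Remark \ref{missing}. In Section 5 we recover \cite[Corollary 1.12(a)]{P-T}:

\begin{Corollary}\label{three}
The left-handed trefoil knot is the only 3-almost positive knot with positive signature.
\end{Corollary}

This paper concerns the signature only. We do not reprove the results of \cite{P-T} on domination by crossing changes, nor its lists of diagrams of trivial links.

\section{Tait graphs}

\subsection{Preliminary terminology}

Let $D$ be a connected diagram with at least one crossing, and color its regions in checkerboard fashion. Each color gives a connected plane graph, a {\it Tait graph}, with a vertex for each region of that color and an edge through each crossing. The two Tait graphs $\Gamma$ and $\Gamma^*$ are dual. A loop in either of them comes from a nugatory crossing.

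An edge is a {\it plus edge} if the over-strand, turned clockwise onto the under-strand, sweeps out the two corners through which the edge runs. Otherwise it is a {\it minus edge}. Dual edges have opposite signs.

These signs do not depend on the orientation of $D$. To compare them with the signs of the crossings, draw a crossing with both strands pointing upward. Its edge is of {\it type I} if it is vertical and of {\it type II} if it is horizontal. Then
\begin{equation}\label{signs}
\text{the positive crossings are the plus edges of type II and the minus edges of type I.}
\end{equation}

Let $\Gamma$ have $v$ vertices and $p$ plus edges. Let $\Gamma_+$ be the subgraph formed by all the vertices and the plus edges. We write $d^+(u)$ and $d^-(u)$ for the numbers of plus and minus edges at a vertex $u$. The {\it Goeritz form} of $\Gamma$ is
$$G(f)=\sum_{uw\ \text{plus}}(f(u)-f(w))^2-\sum_{uw\ \text{minus}}(f(u)-f(w))^2.$$
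It is defined on the $(v-1)$-dimensional space of real functions on the vertices modulo constants. The indicator function of a vertex or a set of vertices $S$ is $\one_S$. Thus $G(\one_S)$ is the number of plus edges leaving $S$ less the number of minus edges leaving $S$. An asterisk marks the corresponding data of $\Gamma^*$.

\subsection{Fundamental technique}

Besides the additivity of the signature under disjoint and connected sums, we quote one result.

\begin{Theorem}[Gordon-Litherland {\cite[Theorems 6 and $6''$]{G-L}}]\label{GL}
For either Tait graph, $\sigma(D)=\sig G-\mu$, where $\mu$ is the sum of the signs of the edges of type II.
\end{Theorem}

By (\ref{signs}) we have $\mu=p-c_-(D)$. So if we put $h(D)=c_-(D)-\sigma(D)$, the formula reads
\begin{equation}\label{h}
h(D)=p-\sig G.
\end{equation}
As a check on the conventions, the right-handed trefoil has a Tait graph with two vertices and three plus edges, and $h=3-1=2$.

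Let $\delta=(v-1)-\sig G$. This is the nullity of $G$ plus twice the number of its negative eigenvalues. Hence $G$ is positive definite when $\delta=0$, and positive semidefinite when $\delta\leq1$.

\begin{Lemma}\label{count}
We have $p=v-1+h(D)-\delta$ and $\delta+\delta^*=2h(D)$.
\end{Lemma}

\begin{proof}
The first equation restates (\ref{h}). Add it to the same equation for $\Gamma^*$. By Euler's formula $p+p^*$, the number of crossings, equals $v+v^*-2$. This gives the second equation.
\end{proof}

\begin{Lemma}\label{thin}
If $D$ is R2-reduced and $d^+(u)\leq1$, then $G(\one_u)<0$.
\end{Lemma}

\begin{proof}
There are no loops, so $G(\one_u)=d^+(u)-d^-(u)$. A region with a single corner would give a nugatory crossing, and a region with $d^+=d^-=1$ would be a removable 2-gon. Hence $d^-(u)\geq2$.
\end{proof}

\section{Almost positive links}

\begin{proof}[Proof of Theorem \ref{bound}]
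Suppose that (1) fails, that is, $h(D)\leq1$. By Lemma \ref{count} we can choose the Tait graph $\Gamma$ so that $\delta\leq1$. Then $G$ is positive semidefinite, so by Lemma \ref{thin} every vertex has $d^+\geq2$. Therefore
$$v\ \leq\ p\ =\ v-1+h(D)-\delta\ \leq\ v.$$
Equality holds throughout: $h(D)=1$, $\delta=0$, and $d^+=2$ at every vertex.

So $G$ is positive definite. If $S$ is the vertex set of a component of $\Gamma_+$, then $G(\one_S)\leq0$, so $S$ contains every vertex. Thus $\Gamma_+$ is a single cycle. Also $d^-\leq1$ at every vertex $u$, because $G(\one_u)>0$.

Suppose that a minus edge $e$ joins $u$ and $w$. If no plus edge joined $u$ and $w$, we would have $G(\one_u-\one_w)=4-4=0$. So $e$ is a chord of the cycle $\Gamma_+$ between neighboring vertices, and together with a plus edge it bounds a disk with no vertex inside. As $d^-(u)\leq1$, there is no edge inside either. This disk gives a removable 2-gon of $D$, a contradiction.

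Hence $\Gamma$ is a cycle of $n\geq2$ plus edges, and $D$ is the standard diagram of a $(2,n)$-torus link. Its edges are all of type II if the strands are anti-parallel, and all of type I if they are parallel. Now (2) follows from (\ref{signs}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a diagram of $L$ with $c_-\leq1$. Untwist nugatory crossings and remove 2-gons by second Reidemeister moves for as long as possible; neither operation increases $c_-$. Since $L$ is nontrivial, some connected piece of the resulting diagram has crossings. Every such piece has $\sigma\leq-1$ by Theorem \ref{bound}, because in case (2) $c_-$ is $0$ or $n\geq2$, hence $0$. The signature of $L$ is the sum over the pieces.
\end{proof}

The same argument applies to any number of negative crossings.

\begin{Corollary}\label{m}
Let $L$ be a nontrivial $m$-almost positive link, $m\geq2$. Then $\sigma(L)\leq m-2$, unless $L$ is the left-handed parallel $(2,m)$-torus link (plus trivial components), for which $\sigma(L)=m-1$.
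\end{Corollary}

\begin{proof}
Take an R2-reduced diagram $D$ of $L$ with $c_-(D)\leq m$. If $\sigma(L)\geq m-1$, then $h(D)\leq1$. The number $h$ is additive, and each connected piece with crossings has $h\geq1$. So there is exactly one such piece, it is as in Theorem \ref{bound}(2), and $c_-(D)=m$.
\end{proof}

\section{2-almost positive links}

Call a diagram of a 2-almost positive link {\it minimal} if it has the fewest crossings among the diagrams of that link with $c_-\leq2$. A minimal diagram is R2-reduced. Two classical moves, the flype and the rerouting of an overpass, give one further restriction.

\begin{Lemma}\label{move}
In a Tait graph of a connected minimal diagram, the ends of a minus edge are not joined by a path of plus edges whose inner vertices all have degree two. In particular, parallel edges have the same sign.
\end{Lemma}

\begin{proof}
Let $e=uw$ be such an edge and $\pi$ such a path. The part of the graph on one side of the cycle $e\cup\pi$ is attached only at $u$ and $w$. By a flype we carry $e$ across it, so that $e\cup\pi$ bounds a face $F$. This preserves the number of crossings and $c_-$. If $\pi$ is a single edge, then $F$ is a removable 2-gon, a contradiction.

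Otherwise let $e'$ be the edge of $\pi$ at $u$, and let $F'$ be the face on the other side of $\pi$. Since $e$ and $e'$ have opposite signs, the arc of the diagram between the regions $F$ and $u$ passes over at both of these crossings, or under at both. Prolong it slightly at each end. It then ends on the boundaries of the regions $w$ and $F'$. These regions are adjacent at the last crossing of $\pi$. So the arc can be rerouted through them, and the crossings $e,e'$ are replaced by a single crossing.

This could increase $c_-$ only if both old crossings were positive and the new one negative. The old and new arcs form a simple closed curve, and its algebraic intersection number with the rest of the diagram would then be $\pm3$. That is impossible, since the rest consists of closed curves and one arc. So the diagram was not minimal.
\end{proof}

For $h=2$, Lemma \ref{count} leaves two possibilities: one Tait graph has $\delta\leq1$, or both have $\delta=2$. The next two lemmas treat them in turn. A {\it theta graph} consists of two vertices, its {\it poles}, joined by three paths. A diagram is {\it prime} if it is connected and is not a connected sum of two diagrams with crossings. Its Tait graphs then have no cut vertex.

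\begin{Lemma}\label{theta}
Let $D$ be a prime minimal diagram with $h(D)=2$ and $\delta\leq1$. Then $\Gamma$ is a theta graph of plus edges.
\end{Lemma}

\begin{proof}
The form $G$ is positive semidefinite. So $d^+\geq2$ everywhere, and $\Gamma_+$ is connected, since otherwise $G$ would be negative on the indicator of a component. By Lemma \ref{count}, $p=v+1-\delta$. If there are no minus edges, then $\delta=0$, and a graph with $v+1$ edges and no loop or cut vertex is a theta graph.

Suppose that $uw$ is a minus edge. By Lemma \ref{move}, $u$ and $w$ are not adjacent in $\Gamma_+$. Call a vertex {\it ordinary} if $d^+=2$. If $u$ and $w$ are both ordinary, then
\begin{equation}\label{ordinary}
G(\one_u-\one_w)\leq 4-4=0.
\end{equation}

Case 1. $\delta=1$. All vertices are ordinary and $\Gamma_+$ is a cycle. By (\ref{ordinary}), $\one_u-\one_w$ spans the one-dimensional radical of $G$. The same holds for every minus edge, so they all join $u$ and $w$. Either arc of $\Gamma_+$ from $u$ to $w$ contradicts Lemma \ref{move}.

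Case 2. $\delta=0$. Now $G$ is definite, so by (\ref{ordinary}) every minus edge has an end that is not ordinary. Let $u$ be such an end. Let $R$ be the effective resistance between $u$ and $w$ in $\Gamma_+$, with unit resistors as edges. Thus $1/R$ is the minimum of the first sum in $G(f)$ subject to $f(u)-f(w)=1$. Definiteness gives $R<1$.

Having $v+1$ edges and no vertex of degree less than two, $\Gamma_+$ is a theta graph, or two cycles joined at a vertex or by a path. The resistance between two vertices of a cycle is at least $1/2$, and at least $1$ if they are not adjacent. Resistances in series add, so in the second case $R\geq1$. Hence $\Gamma_+$ is a theta graph, with poles $u$ and $u'$.

If $w=u'$, the three path lengths are at least $2$ and their reciprocals sum to more than $1$, so one of them is $2$. If $w$ is an inner vertex of a path, at distance $k\geq2$ from $u$ along it, then $1<1/R\leq1/k+2/3$, so $k=2$. In both cases some ordinary vertex $z$ is joined to $u$ and to $w$ by plus edges.

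By Lemma \ref{move} there is a minus edge at $z$. Its other end is a pole not adjacent to $z$ in $\Gamma_+$. So that end is $u'$, and $w$ is ordinary. Two plus edges and at least two minus edges leave $\{z,w\}$. Thus $G(\one_{\{z,w\}})\leq0$, a contradiction.
\end{proof}

A {\it wheel} consists of a cycle of plus edges (the {\it rim}), one further vertex $o$, and minus edges ({\it spokes}) from $o$ to the rim. A rim vertex may have any number of spokes, including none.

\begin{Lemma}\label{wheel}
Let $D$ be a prime minimal diagram with $h(D)=\delta=\delta^*=2$. Then $\Gamma$ is a wheel.
\end{Lemma}

\begin{proof}
By Lemma \ref{count}, $p=v-1$, so $\sum_u(2-d^+(u))=2$. Call a vertex {\it thin} if $d^+\leq1$. Thin vertices exist, so $G$ has a negative eigenvalue by Lemma \ref{thin}. As $\delta=2$, all its other eigenvalues are positive. Therefore
\begin{equation}\label{plane}
\text{there is no 2-dimensional subspace on which } G\leq0.
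\end{equation}

Suppose that $u$ and $w$ are distinct thin vertices, joined by $m$ edges. These edges have one sign by Lemma \ref{move}. We have $v\geq3$, for otherwise $p=1$ and all edges would be parallel to a plus edge, contradicting Lemma \ref{thin}. So $\one_u$ and $\one_w$ span a plane. Put $a=-G(\one_u)\geq1$ and $b=-G(\one_w)\geq1$. By (\ref{plane}), $ab<m^2$. Hence $m\geq2$, the $m$ edges are minus edges, and, say, $b<m$.

Since $b=d^-(w)-d^+(w)$, the vertex $w$ meets only these $m$ edges and one plus edge. As $u$ is not a cut vertex, the $m$ edges enclose $m-1$ two-sided faces. Their duals form a path of plus edges with inner vertices of degree two. Its ends are joined by the dual of the plus edge at $w$. This contradicts Lemma \ref{move} for $\Gamma^*$.

So there is just one thin vertex $o$. The sum above shows that $d^+(o)=0$ and that $d^+=2$ elsewhere. Since $G\leq0$ on the functions constant on the components of $\Gamma_+$, (\ref{plane}) shows that $\Gamma_+$ consists of $o$ and one cycle.

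In the same way the plus edges of $\Gamma^*$ form one cycle. Dually, the minus edges of $\Gamma$ form a minimal edge cut. This cut contains the cut formed by the edges at $o$, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We first compute the signatures. For (1) and (3) use Theorem \ref{bound}(2) and additivity. The knot (2) has a diagram with $c_-=2$ whose Tait graph is a theta graph of plus edges, with paths of lengths $1,1,n$. By (\ref{h}), $h=(n+2)-n=2$, so $\sigma=0$.

The pretzel diagram of $L(-2,k,n)$ has a Tait graph with three vertices, two plus edges, and Goeritz form $2(s-t)^2-ks^2-nt^2$. By (\ref{h}) the link has the same signature as this form. The form is nonzero and has determinant $(k-2)(n-2)-4$. As $k$ and $n$ are even,
\begin{equation}\label{pretzel}
\sigma(L(-2,k,n))=0\quad\text{if and only if}\quad k=2\ \text{ or }\ n=2.
\end{equation}

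Conversely, let $\sigma(L)\geq0$. By Corollary \ref{m}, we have (1) or $\sigma(L)=0$; assume the latter. Let $D$ be a minimal diagram, with crossingless circles discarded. By Theorem \ref{main}, $c_-(D)=2$, so $h(D)=2$.

\medskip
Case 1. $D$ is a disjoint or connected sum of two diagrams with crossings.

Both summands are R2-reduced, since simplifying one would simplify $D$. By additivity of $h$ and Theorem \ref{bound}, both are as in Theorem \ref{bound}(2). One of them has two negative crossings and the other has none. This is (3).

\medskip
Case 2. $D$ is prime and $\Gamma$ is a theta graph of plus edges.

By (\ref{signs}) exactly two edges are of type I. The orientation of $D$ along the boundary of a region reverses exactly at the corners of type I. So every vertex of $\Gamma$ meets an even number of edges of type I, and dually every face has an even number of edges of type II. Hence the two edges of type I are parallel, and the third path has even length. This is (2).

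\medskip
Case 3. $D$ is prime and $\Gamma$ is a wheel.

By Lemmas \ref{theta} and \ref{wheel} this is the only remaining case. Apart from its orientation, $D$ is a closed 3-braid. The braid is a word $\beta$ in positive powers of the left-handed generators $x$ (the spokes) and $y$ (the rim edges). A crossing is negative exactly when its two strands run the same way around the braid axis. There are at least two spokes and two rim edges, but only two negative crossings. So one strand $K$ runs against the other two and closes up by itself, and the other two strands cross each other exactly twice. These two crossings account for a linking number. Hence every word in positive powers of $x,y$ conjugate to $\beta$ gives another minimal diagram of $L$.

Cut $\beta$ at the levels where $K$ is the middle strand. The pieces have the form $xy^jx$ or $yx^jy$, and the exponents $j$ add up to $2$. So they are copies of $x^2$ and $y^2$, together with either two copies of $\Delta=xyx=yxy$, or one copy of $xy^2x$ or $yx^2y$. Conjugation by $\Delta$ interchanges $x$ and $y$, and $\Delta^2=yx^2y\cdot x^2$. Therefore we may assume that
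$$\beta=x^2\,y\,W\,y,$$
where $W$ is a word in $x^2$ and $y^2$, and $K$ starts as the third strand.

The new wheel has a rim of even length $n$. It again has $p=v-1$, $h=2$ and $G(\one_o)<0$, so (\ref{plane}) holds for it. The initial $x^2$ gives two spokes at a rim vertex $u$. Every other rim vertex with spokes has an even number of them and lies at odd distance from $u$ along the rim. Thus $G(\one_w)\leq0$ for each rim vertex $w$ with spokes, and by (\ref{plane}) any two such vertices are adjacent. So besides $u$ there is at most one, and it is a neighbor of $u$.

If there is none, then $\beta=x^2y^n$ and we are in Case 1. Otherwise $\beta$ is $x^2yx^ky^{n-1}$ or $x^2y^{n-1}x^ky$, with $k>0$ even. By the relations $xyx^k=y^kxy$ and $x^kyx=yxy^k$, both words are conjugate to $xy^kxy^n$, with $K$ still starting as the third strand. The two letters $x$ are the negative crossings, and the closure is $L(-2,k,n)$. By (\ref{pretzel}) and the symmetry between $k$ and $n$, this is (4).
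\end{proof}

\begin{Remark}\label{missing}
{\rm The three linking numbers of $L(-2,2,n)$ are $-1$, $1$ and $n/2$. Every three-component link in (1)--(3) has two components with linking number zero. So no link in (4) occurs in the earlier list. The smallest, $L(-2,2,2)$, is the left-handed $(3,3)$-torus link with one component reversed.}
\end{Remark}

\section{3-almost positive knots}

\begin{proof}[Proof of Corollary \ref{three}]
The signature of a knot is even. So a knot with positive signature is nontrivial and has $\sigma\geq2$. Apply Corollary \ref{m} with $m=3$.
\end{proof}

\end{document}
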